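\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tSym}{\widetilde{S}}
\newcommand{\tAlt}{\widetilde{A}}
\newcommand{\B}{\widetilde{B}}
\newcommand{\bs}{\widetilde{b}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\legendre}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Discriminants and spin characters]{Discriminants of Partitions and the Galois Action on Spin Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 20C30; Secondary 20C15}

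\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Brunat and Nath showed that splitting a
bar-partition into its $p$-bar core and cocore gives a correspondence of spin
characters which commutes with Navarro's Galois automorphisms. We give a short
proof. The parts of the core and the cocore are pooled into a single
partition, and the theorem becomes one congruence between two discriminants.
We recover the consequences for blocks and perfect isometries, and determine
exactly when the isometries between spin blocks are equivariant.
\end{abstract}
\maketitle

\section{Introduction}

Navarro's refinement of the McKay conjecture~\cite{NavarroGalois} singles out,
for each prime $p$, the group $\mathcal H$ of Galois automorphisms that raise
all $p'$-roots of unity to one and the same power of $p$. It leads one to ask
which other character correspondences commute with $\mathcal H$. For odd $p$,
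Brunat and Nath~\cite{BN} found one for the spin characters of the double
covers $\tSym_n$ and $\tAlt_n$. A bar-partition $\lambda$ of $n$ splits into a
$p$-bar core $\kappa$ of size $r$ and a $p$-bar cocore $\mu$ of size $pw$, and
the pair $(\kappa,\mu)$ labels spin characters of the Humphreys product
\[
G=\tSym_r\,\widehat\times\,\tSym_{pw}
\]
and of its even subgroup $G^+$. Their main theorem \cite[Theorem 6.3]{BN} says
that passing from the characters labeled by $\lambda$ to those labeled by
$(\kappa,\mu)$ commutes with $\mathcal H$. They deduce that, under conditions
on the cores, the perfect isometries of Brunat and Gramain~\cite{BG} do so too.

The proof in~\cite{BN} has two halves. The first factorizes the Galois action
by pairing beads on a twisted abacus and following them as the runners are
shifted. The second computes the characters of $G$ and $G^+$ from explicit
matrices. Each half is divided into cases by the signs of $\kappa$ and $\mu$.
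In one case each produces a factor $(-1)^{(p-1)/2}$, and the two factors cancel.

We compare $\lambda$ instead with the partition $\kappa\cup\mu$ formed by all
the parts of $\kappa$ and $\mu$. This is again a partition of $n$, possibly
with repeated parts. To every partition $\alpha$ we attach an integer
$D(\alpha)$, a signed multiple of the product of its parts. By Schur's
formulas, the two associate characters labeled by $\lambda$ have field of
values $\Q(\sqrt{D(\lambda)})$. The theorem then follows from two facts.
\begin{itemize}
\item[$\star$] The quotient $D(\kappa\cup\mu)/D(\lambda)$ is a non-zero square
modulo $p$. The reason is that, modulo $p$, the two partitions differ only by
pairs of opposite residues (Lemmas~\ref{lem:pool} and~\ref{lem:disc}).
\item[$\star$] The two associate characters labeled by $(\kappa,\mu)$ have
field of values $\Q(\sqrt{D(\kappa\cup\mu)})$. This comes from multiplying two
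elements of the group algebra (Proposition~\ref{prop:product}).
\end{itemize}
No beads are followed and no representation is constructed, and one formula
covers all four combinations of signs. We use no result of~\cite{BN}. For the
main theorem we quote only the classification of the spin characters, Schur's
values, and the basic properties of bar cores and quotients. All of these are
also assumed in~\cite{BN}.

Several of the ideas are classical. The integer $D(\alpha)$ is a signed
discriminant, and Lemma~\ref{lem:disc} is a form of the invariance of signed
discriminants under adding hyperbolic planes. The element $u$ of
\S\ref{subsec:index2} and its product rule are those of Wall's theory of graded
algebras~\cite{Wall}, which Turull~\cite{Turull} applied to spin characters.
Proposition~\ref{prop:product} can also be read off from the known character
values of Humphreys products, recalled in \cite[Theorem 2.1]{DHZ}. Apart
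from~\cite{BN}, the closest work is that of Du, Huang and Zhang
\cite[\S3]{DHZ}. They attach essentially the same integer to a bar-partition.
When no part is divisible by $p$, they compare its Legendre symbol with that of
the core by removing one bar at a time. The automorphisms fixing all $p'$-roots
of unity are studied further in~\cite{BN2}. The use of the cocore to compare
heights goes back to Michler and Olsson~\cite{MO}; see also
\cite[Lemma 3.1]{Gramain}. Our contribution is the direct comparison of
$\lambda$ with $\kappa\cup\mu$.

Section~\ref{sec:prelim} fixes notation. The first fact above is proved in
Section~\ref{sec:comb} and translated into Galois terms in
Section~\ref{sec:galois}. The second is proved in Section~\ref{sec:product},
and the main theorem follows in Section~\ref{sec:main}. In
Section~\ref{sec:blocks}, which is not needed for the main theorem, we derive
the applications to blocks, including the crossover case left aside
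in~\cite[Remark 7.13]{BN}.

\section{Notation and preliminaries}
\label{sec:prelim}

Throughout, $p$ is an odd prime. For an irreducible character $\chi$ of a
finite group $K$, let
\[
e_\chi=\frac{\chi(1)}{|K|}\sum_{g\in K}\chi(g^{-1})\,g\in\Qb K
\]
be its primitive central idempotent. An automorphism $f$ of $\Qb$ acts on
characters through their values and on $\Qb K$ through the coefficients, so
that $f(e_\chi)=e_{f(\chi)}$.

\subsection{Subgroups of index two}
\label{subsec:index2}

Let $X$ be a finite group and $\varepsilon:X\to\{\pm1\}$ a surjective
homomorphism with kernel $X^+$. By Clifford theory, $\Irr(X)\sqcup\Irr(X^+)$ is
partitioned into \emph{triples} $(\chi,\chi^+,\chi^-)$ of two kinds.
\begin{itemize}
\item[$\star$] \emph{Sign $1$}: we have $\chi=\varepsilon\chi\in\Irr(X)$, and
its restriction to $X^+$ is the sum of two distinct $X$-conjugate characters
$\chi^\pm$.
\item[$\star$] \emph{Sign $-1$}: the characters $\chi^+$ and
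$\chi^-=\varepsilon\chi^+$ of $X$ are distinct, and both restrict to
$\chi\in\Irr(X^+)$.
\end{itemize}
We call $\chi^+$ and $\chi^-$ \emph{associate}. Which of them is named $\chi^+$
will never matter. For a triple of sign $(-1)^m$, put
$u=e_{\chi^+}-e_{\chi^-}$. The formula for the idempotents shows that
$u^2=e_{\chi^+}+e_{\chi^-}=e_\chi$, that this element lies in $\Qb X^+$ and is
central in $\Qb X$, and that
\begin{equation}
\label{eq:u}
u\text{ is supported on }\varepsilon^{-1}\bigl((-1)^m\bigr),\qquad
xux^{-1}=\varepsilon(x)^{m+1}u\quad(x\in X).
\end{equation}

We say that the triple has \emph{discriminant} $D\in\Q^\times$ if
$u\in\sqrt D\cdot\Q X$. Since $e_\chi=u^2$ and $e_{\chi^\pm}=\frac12(u^2\pm u)$,
every automorphism $f$ of $\Qb$ then satisfies
\begin{equation}
\label{eq:action}
f(\chi)=\chi\quad\text{and}\quad f(\chi^\pm)=\chi^{\pm\tau},
\qquad\text{where }\tau=f(\sqrt D)/\sqrt D.
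\end{equation}

\subsection{The double covers}

Let $\tSym_n$ be the double cover of the symmetric group generated by a central
involution $z$ and elements $t_1,\dots,t_{n-1}$, with
\[
t_j^2=(t_jt_{j+1})^3=z,\qquad t_jt_k=zt_kt_j\quad(|j-k|\geq2).
\]
Its sign character $\varepsilon$ has kernel $\tAlt_n$. An irreducible character
is a \emph{spin} character if $z$ acts as $-1$. For a partition $\alpha$ with
$\ell(\alpha)$ parts, set
\[
m(\alpha)=|\alpha|-\ell(\alpha)\quad\text{and}\quad
\sgn(\alpha)=(-1)^{m(\alpha)}.
\]
A \emph{bar-partition} is a partition with distinct parts. For $n\geq2$,
Schur~\cite{Schur} labeled the triples of spin characters of $\tSym_n$ and
$\tAlt_n$ by the bar-partitions $\lambda$ of $n$. The triple
$(\xi_\lambda,\xi_\lambda^+,\xi_\lambda^-)$ has sign $\sgn(\lambda)$. We write
$u_\lambda$ for its element $u$ and put $e_\lambda=u_\lambda^2$. Note that
$zu_\lambda=-u_\lambda$.

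For $n\leq1$ we have $\tSym_n=\tAlt_n=\langle z\rangle$. We then let
$\xi_\lambda$ be the faithful character and put
$u_\lambda=e_\lambda=\frac12(1-z)$, so that (\ref{eq:u}) holds with
$m=m(\lambda)=0$.

\section{Combinatorics of bar-partitions}
\label{sec:comb}

\subsection{The Littlewood decomposition}

We recall the following from \cite[\S4]{Olsson}. To \emph{remove a $p$-bar}
from a bar-partition $\lambda$ is either to delete two parts with sum $p$, or
to replace a part $a\geq p$ by $a-p$ when $a-p$ is not already a part (a zero
is discarded). After as many removals as possible, say $w$, we reach the
\emph{$p$-bar core} $\kappa$, which has no part divisible by $p$. The
\emph{$p$-bar quotient} $(\lambda^0,\dots,\lambda^{(p-1)/2})$ consists of a
bar-partition $\lambda^0$ and $(p-1)/2$ partitions, of total size $w$. The
parts of $\lambda^0$ are the numbers $a/p$, where $a$ runs through the parts of
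$\lambda$ divisible by $p$. Every pair of a core and a quotient comes from
exactly one bar-partition.

The \emph{$p$-bar cocore} $\mu$ of $\lambda$ is the bar-partition with empty
core and the same quotient as $\lambda$. We call $(\kappa,\mu)$ the
\emph{Littlewood decomposition} of $\lambda$.

For any partition $\alpha$, let $n_j(\alpha)$ be the number of parts congruent
to $j$ modulo $p$, and put $c_j(\alpha)=n_j(\alpha)-n_{-j}(\alpha)$. We write
$\alpha\sim\beta$ if $\alpha$ and $\beta$ have the same size, the same parts
divisible by $p$ (with multiplicities), and the same $c_j$ for all $j$. Let
$\alpha\cup\beta$ be the partition whose parts are those of $\alpha$ together
with those of $\beta$.

\begin{lemma}
\label{lem:pool}
If $\lambda$ has Littlewood decomposition $(\kappa,\mu)$, then
$\lambda\sim\kappa\cup\mu$.
\end{lemma}

\begin{proof}
Both partitions have size $|\kappa|+pw$, and in both the parts divisible by $p$
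are those of $p\lambda^0$. Removing a $p$-bar changes no $c_j$, so
$c_j(\lambda)=c_j(\kappa)$ and $c_j(\mu)=c_j(\emptyset)=0$.
\end{proof}

\subsection{The discriminant of a partition}

For any partition $\alpha$, define
\[
D(\alpha)=(-1)^{\lceil m(\alpha)/2\rceil}\,2^{m(\alpha)}\prod_k\alpha_k .
\]
The function $m$ is additive on unions. Moreover $\lceil(a+b)/2\rceil$ equals
$\lceil a/2\rceil+\lceil b/2\rceil$ unless $a$ and $b$ are both odd, when it is
one less. Hence
\begin{equation}
\label{eq:union}
D(\alpha\cup\beta)=(-1)^{m(\alpha)m(\beta)}D(\alpha)D(\beta).
\end{equation}

\begin{lemma}
\label{lem:disc}
If $\alpha\sim\beta$, then $\sgn(\alpha)=\sgn(\beta)$, and $D(\beta)/D(\alpha)$
has $p$-valuation zero and is a square modulo $p$.
\end{lemma}

\begin{proof}
For $1\leq j\leq(p-1)/2$, put
$d_j=n_j(\beta)-n_j(\alpha)=n_{-j}(\beta)-n_{-j}(\alpha)$, and let $d$ be the
sum of the $d_j$. Then $m(\beta)=m(\alpha)-2d$, so the signs agree. The parts
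divisible by $p$ cancel in the quotient, and therefore
\[
\frac{D(\beta)}{D(\alpha)}=(-4)^{-d}\,\frac{\prod_k\beta_k}{\prod_k\alpha_k}
\equiv\prod_j\left(\frac{j\cdot(-j)}{-4}\right)^{d_j}
=\Bigl(\prod_j (j/2)^{d_j}\Bigr)^2\pmod p.\qedhere
\]
\end{proof}

\section{The Galois action}
\label{sec:galois}

\subsection{Square roots}

The group $\mathcal H$ consists of the automorphisms $f$ of $\Qb$ for which
there is an integer $k$ with $f(\omega)=\omega^{p^k}$ for all $p'$-roots of
unity $\omega$. Let $\sigma_p\in\mathcal H$ have $k=1$ and fix the roots of
unity of $p$-power order. The next lemma is standard; compare
\cite[Proposition 3.1]{DHZ}.

\begin{lemma}
\label{lem:frob}
Let $a\in\Q^\times$ have $p$-valuation zero, and let $f$ and $k$ be as above.
Then $f(\sqrt a)=\legendre{a}{p}^k\sqrt a$.
\end{lemma}

\begin{proof}
We may assume that $a$ is an integer. By Gauss sums, $\sqrt a\in\Z[\omega]$ for
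a primitive $4|a|$-th root of unity $\omega$. On this ring $f=\sigma_p^k$ and
$\sigma_p(x)\equiv x^p$ modulo $p$. Thus
$\sigma_p(\sqrt a)\equiv a^{(p-1)/2}\sqrt a$. This determines the sign in
$\sigma_p(\sqrt a)=\pm\sqrt a$, because $2\sqrt a$ is invertible modulo $p$.
\end{proof}

For a partition $\alpha$, put $\tau(\alpha,f)=f(\sqrt{D(\alpha)})/\sqrt{D(\alpha)}$.
Put also $\tau(i,f)=f(i)/i$. Lemmas~\ref{lem:disc} and~\ref{lem:frob} give
\begin{equation}
\label{eq:sim}
\tau(\alpha,f)=\tau(\beta,f)\qquad\text{whenever }\alpha\sim\beta
\text{ and }f\in\mathcal H.
\end{equation}

\subsection{Spin characters}

Let $\lambda$ be a bar-partition of $n\geq2$ and $m=m(\lambda)$. By Schur's
theorem (\cite{Schur}, \cite[Theorem 8.7]{HH}), the function
$\xi_\lambda^+-\xi_\lambda^-$ vanishes off the elements of cycle type
$\lambda$. On these its values are
\[
\pm\, i^{m/2}\sqrt{\textstyle\prod_k\lambda_k}\quad(m\text{ even}),\qquad
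\pm\, i^{(m+1)/2}\sqrt{2\textstyle\prod_k\lambda_k}\quad(m\text{ odd}).
\]
These are rational multiples of $\sqrt{D(\lambda)}$, so
\begin{equation}
\label{eq:schur}
u_\lambda\in\sqrt{D(\lambda)}\cdot\Q\tSym_n.
\end{equation}
This also holds for $n\leq1$, where $D(\lambda)=1$. By (\ref{eq:action}),
$\tau(\lambda,f)$ is the sign by which $f$ acts on the pair $\xi_\lambda^\pm$.

\begin{theorem}
\label{thm:factor}
Let $\lambda$ have Littlewood decomposition $(\kappa,\mu)$, and let
$f\in\mathcal H$. Then $\sgn(\lambda)=\sgn(\kappa)\sgn(\mu)$ and
\[
\tau(\lambda,f)=\tau(\kappa\cup\mu,f)
=\tau(i,f)^{m(\kappa)m(\mu)}\,\tau(\kappa,f)\,\tau(\mu,f).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pool} we have $\lambda\sim\kappa\cup\mu$. Apply
Lemma~\ref{lem:disc}, (\ref{eq:sim}) and (\ref{eq:union}).
\end{proof}

As $\tau(i,\sigma_p)=(-1)^{(p-1)/2}$, and $\tau(i,f)=1$ when $f$ fixes the
$p'$-roots of unity, this formula contains all three parts of
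\cite[Theorem 4.3]{BN}.

\section{The Humphreys product}
\label{sec:product}

For $0\leq r\leq n$, consider the subgroups
\[
X=\langle z,t_1,\dots,t_{r-1}\rangle\cong\tSym_r\quad\text{and}\quad
Y=\langle z,t_{r+1},\dots,t_{n-1}\rangle\cong\tSym_{n-r}
\]
of $\tSym_n$. Elements $x\in X$ and $y\in Y$ commute unless
$\varepsilon(x)=\varepsilon(y)=-1$, in which case $xy=zyx$. The group $G=XY$ is
the Humphreys product $\tSym_r\,\widehat\times\,\tSym_{n-r}$. We put
$G^+=G\cap\tAlt_n$ and assume that $G^+\neq G$.

Let $\alpha$ and $\beta$ be bar-partitions of $r$ and $n-r$. The classification
of the spin characters of $G$ (\cite[\S28]{Schur}, \cite{Humphreys}) is as
follows. The irreducible characters of $G$ lying over a character of $X$
labeled by $\alpha$ and over a character of $Y$ labeled by $\beta$ form one
$\langle\varepsilon\rangle$-orbit. The corresponding triple
$(\zeta_{\alpha,\beta},\zeta_{\alpha,\beta}^+,\zeta_{\alpha,\beta}^-)$ has sign
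$\sgn(\alpha)\sgn(\beta)$, and its degrees are $\xi_\alpha(1)\xi_\beta(1)$ up to
powers of $2$.

Regard $u_\alpha,e_\alpha$ as elements of $\Qb X$ and $u_\beta,e_\beta$ as
elements of $\Qb Y$. The idempotents $e_\alpha$ and $e_\beta$ are supported on
$G^+$, so they are central in $\Qb G$, and the classification says that
\begin{equation}
\label{eq:class}
e_\alpha e_\beta=e_{\zeta_{\alpha,\beta}}
=e_{\zeta_{\alpha,\beta}^+}+e_{\zeta_{\alpha,\beta}^-}.
\end{equation}

\begin{proposition}
\label{prop:product}
The triple labeled by $(\alpha,\beta)$ has discriminant $D(\alpha\cup\beta)$.
\end{proposition}

\begin{proof}
Put $a=m(\alpha)$, $b=m(\beta)$, $e=e_\alpha e_\beta$ and
\[
u=i^{ab}\,u_\alpha u_\beta .
\]
By (\ref{eq:schur}) and (\ref{eq:union}), $u$ lies in
$\sqrt{D(\alpha\cup\beta)}\cdot\Q G$. So it is enough to show that
$u=\pm(e_{\zeta^+}-e_{\zeta^-})$, where $\zeta^\pm=\zeta_{\alpha,\beta}^\pm$.

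Since $z$ acts as $-1$ on $u_\alpha$ and $u_\beta$, the first half of
(\ref{eq:u}) gives, for $x\in X$ and $y\in Y$,
\[
xu_\beta x^{-1}=\varepsilon(x)^bu_\beta,\qquad
yu_\alpha y^{-1}=\varepsilon(y)^au_\alpha,\qquad
u_\beta u_\alpha=(-1)^{ab}u_\alpha u_\beta.
\]
Together with the second half of (\ref{eq:u}), these show that
\[
u^2=e\qquad\text{and}\qquad gug^{-1}=\varepsilon(g)^{a+b+1}u\quad(g\in G).
\]
Also $u$ is supported on $\varepsilon^{-1}((-1)^{a+b})$. Hence $u$ is a central
element of the algebra of the group on which $\zeta^\pm$ are defined, namely
$G$ for $a+b$ odd and $G^+$ for $a+b$ even. As $u^2=e$, it follows from
(\ref{eq:class}) that $u=\pm e_{\zeta^+}\pm e_{\zeta^-}$. The two signs are
different: $e$ is both supported on $G^+$ and central in $\Qb G$, whereas $u$
lacks one of these properties, so $u\neq\pm e$.
\end{proof}

\section{The equivariant correspondence}
\label{sec:main}

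Let $\lambda$ be a bar-partition of $n\geq2$ with Littlewood decomposition
$(\kappa,\mu)$. Put $r=|\kappa|$ and $pw=|\mu|$, and let
$G=\tSym_r\,\widehat\times\,\tSym_{pw}$. Since $r\geq2$ or $pw\geq3$, we have
$G^+\neq G$.

\begin{theorem}[{\cite[Lemma 6.1 and Theorem 6.3]{BN}}]
\label{thm:main}
The correspondence
\[
\xi_\lambda\longleftrightarrow\zeta_{\kappa,\mu},\qquad
\xi_\lambda^\pm\longleftrightarrow\zeta_{\kappa,\mu}^\pm
\]
matches characters of $\tSym_n$ with characters of $G$, and characters of
$\tAlt_n$ with characters of $G^+$. It is $\mathcal H$-equivariant.
\end{theorem}

\begin{proof}
The two triples have the same sign by Theorem~\ref{thm:factor}, which proves
the first assertion. Their discriminants are $D(\lambda)$ and
$D(\kappa\cup\mu)$, by (\ref{eq:schur}) and Proposition~\ref{prop:product}. So
by (\ref{eq:action}), each $f\in\mathcal H$ fixes $\xi_\lambda$ and
$\zeta_{\kappa,\mu}$, and acts on the two pairs by the signs $\tau(\lambda,f)$
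and $\tau(\kappa\cup\mu,f)$. These are equal by Theorem~\ref{thm:factor}.
\end{proof}

\begin{example}
Take $p=3$, $\kappa=(2)$ and $\mu=(2,1)$, so that $\lambda=(5)$ and
$\kappa\cup\mu=(2,2,1)$. The discriminants are $80$ and $-16$, with quotient
$-5\equiv1$ modulo $3$. The pair $\xi_\lambda^\pm$ of $\tAlt_5$ has field
$\Q(\sqrt5)$, and the pair $\zeta_{\kappa,\mu}^\pm$ of $G^+$ has field $\Q(i)$.
The fields differ, but $\sigma_3$ exchanges the members of both pairs.
\end{example}

\section{Consequences for blocks}
\label{sec:blocks}

The \emph{defect} of $\chi\in\Irr(K)$ is the $p$-valuation of $|K|/\chi(1)$.
The three characters of a triple have the same defect. The defect of a block is
the largest defect of its characters, and the height of $\chi$ is the defect of
its block minus that of $\chi$. So a bijection between two blocks that
preserves defects also preserves heights.

\subsection{Blocks of the double covers and of $G$}

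Fix a $p$-bar core $\kappa$ of size $r$ and an integer $w\geq1$, and put
$n=r+pw$. We use two known facts.
\begin{enumerate}[(B1)]
\item The spin characters of $\tSym_n$ whose labels have core $\kappa$ form a
$p$-block $\B_{\kappa,w}$, and those of $\tAlt_n$ form a $p$-block
$\bs_{\kappa,w}$. A Sylow $p$-subgroup of $\tSym_{pw}$ is a defect group of
both \cite{HumphreysBlocks,Cabanes}.
\item The defect of $\xi_\lambda$ is the $p$-valuation of the product of the
bar lengths of $\lambda$. It depends only on the $p$-bar quotient of $\lambda$,
and is zero for a core \cite[(4.3), (7.2)]{Olsson}.
\end{enumerate}
Let $\mathcal C_w$ be the set of bar-partitions of $pw$ with empty core. Both
signs occur in $\mathcal C_w$, since it contains $(pw)$ and $(pw-1,1)$. Let
$B_{\kappa,w}$ and $b_{\kappa,w}$ be the sets of irreducible characters of $G$
and of $G^+$ labeled by the pairs $(\kappa,\mu)$ with $\mu\in\mathcal C_w$.

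\begin{theorem}[{\cite[Theorems 7.2 and 7.4]{BN}}]
\label{thm:blocks}
The sets $B_{\kappa,w}$ and $b_{\kappa,w}$ are $p$-blocks, with a Sylow
$p$-subgroup of $Y\cong\tSym_{pw}$ as a defect group. The correspondence of
Theorem~\ref{thm:main} gives $\mathcal H$-equivariant bijections
$\B_{\kappa,w}\to B_{\kappa,w}$ and $\bs_{\kappa,w}\to b_{\kappa,w}$ that
preserve defects and heights.
\end{theorem}

\begin{proof}
Let $(K,B)$ be $(G,B_{\kappa,w})$ or $(G^+,b_{\kappa,w})$. By (\ref{eq:class}),
the idempotents of the characters in $B$ add up to
$e_\kappa\sum_{\mu\in\mathcal C_w}e_\mu$. Both factors are sums of block
idempotents, by (B1) and (B2). So the product has $p$-integral coefficients,
and $B$ is a union of blocks \cite[Theorem 3.9]{Navarro}.

Each of these blocks covers the block $\bs_{\emptyset,w}$ of the normal
subgroup $Y\cap\tAlt_n$. It therefore contains a character over any given
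character of $\bs_{\emptyset,w}$ \cite[Theorem 9.4]{Navarro}, and hence one
labeled by $(\kappa,\mu)$ for each $\mu\in\mathcal C_w$. For a suitable sign of
$\mu$, only one character of $K$ has this label. Thus $B$ is a single block.

The maps are equivariant bijections by Theorem~\ref{thm:main}. The defect of
$\zeta_{\kappa,\mu}$ is the sum of those of $\xi_\kappa$ and $\xi_\mu$, which is
that of $\xi_\lambda$ by (B2). So defects and heights are preserved, and by
(B1) the defect groups of $B$ have order $|Y|_p$. One of them contains a defect
group of the covered block $\bs_{\emptyset,w}$ \cite[Theorem 9.26]{Navarro},
that is, a Sylow $p$-subgroup of $Y$. Comparing orders gives equality.
\end{proof}

\begin{remark}
If $r<p$, then $|G|$ and $|\tSym_n|$ have the same $p$-part, and so do the
degrees of corresponding characters. This is \cite[Theorem 6.4]{BN}.
\end{remark}

\subsection{Changing the core}

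Let $\kappa'$ be a second $p$-bar core. If $\lambda$ has Littlewood
decomposition $(\kappa,\mu)$, let $\lambda'$ have decomposition
$(\kappa',\mu)$. Let $\Psi$ send $\xi_\lambda$ to $\xi_{\lambda'}$ and
$\xi_\lambda^\pm$ to $\xi_{\lambda'}^\pm$. We consider it in three situations:
\begin{enumerate}[(a)]
\item $\B_{\kappa,w}\to\B_{\kappa',w}$ or $\bs_{\kappa,w}\to\bs_{\kappa',w}$,
with $\sgn(\kappa)=\sgn(\kappa')$;
\item $\B_{\kappa,w}\to\bs_{\kappa',w}$, with $\sgn(\kappa)=-1$ and
$\sgn(\kappa')=1$;
\item $\B_{\kappa,w}\to\bs_{\kappa',w}$, with $\sgn(\kappa)=1$ and
$\sgn(\kappa')=-1$.
\end{enumerate}

\begin{theorem}
\label{thm:psi}
In each case $\Psi$ is a bijection preserving defects and heights. It is
$\mathcal H$-equivariant if and only if
\[
\tau(\kappa,\sigma_p)\,\tau(\kappa',\sigma_p)=
\begin{cases}
1&\text{in cases \textup{(a)} and \textup{(b)},}\\
(-1)^{(p-1)/2}&\text{in case \textup{(c)}.}
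\end{cases}
\]
\end{theorem}

\begin{proof}
By the sign rule of Theorem~\ref{thm:factor}, $\lambda$ labels a pair in the
first block exactly when $\lambda'$ labels a pair in the second. So $\Psi$ is a
bijection, and it preserves defects by (B2). The unpaired characters are fixed
by $\mathcal H$. Pairs exist, since both signs occur in $\mathcal C_w$, and for
them Theorem~\ref{thm:factor} gives
\[
\tau(\lambda,f)\,\tau(\lambda',f)=f(\sqrt A)/\sqrt A,\qquad
A=(-1)^{(m(\kappa)+m(\kappa'))\,m(\mu)}D(\kappa)D(\kappa').
\]
The exponent is even in case (a). In the other cases a pair has
$\sgn(\mu)=-\sgn(\kappa)$, so the exponent is even in (b) and odd in (c). As
$A$ is prime to $p$, Lemma~\ref{lem:frob} shows that $\mathcal H$ fixes
$\sqrt A$ if and only if $\sigma_p$ does. This is the stated condition.
\end{proof}

\begin{remark}
Sufficiency in cases (a) and (b) is \cite[Theorems 7.7 and 7.11]{BN}. For a
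suitable naming of the pairs, the perfect isometries of
\cite[Theorem 4.21, Corollary 4.22]{BG} have the form
$\chi\mapsto\pm\Psi(\chi)$, with a sign depending only on the label of $\chi$.
So Theorem~\ref{thm:psi} also decides when they are $\mathcal H$-equivariant.
In particular, if $\tau(\kappa,\sigma_p)=\tau(\kappa',\sigma_p)$, the failure in
case (c) described in \cite[Remark 7.13]{BN} occurs exactly when $p\equiv3$
modulo $4$.
\end{remark}

\subsection{Non-spin blocks}

Lemma~\ref{lem:disc} also applies to the alternating groups themselves. We use
the standard facts on ordinary cores, quotients and characters
in~\cite[\S\S2.5, 2.7, 6.1]{JK}. For a self-conjugate partition $\lambda$, let
$h(\lambda)$ be the partition formed by its diagonal hook lengths. These are
odd, so $m(h(\lambda))$ is even. By \cite[Theorem 2.5.13]{JK}, the triple of
characters of the symmetric and alternating groups labeled by $\lambda$ has
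discriminant $D(h(\lambda))$. The characters of the alternating group with
other labels are rational.

Let $\kappa$ and $\kappa'$ be self-conjugate $p$-cores, and let $w\geq1$.
Changing the core while keeping the $p$-quotient commutes with conjugation of
partitions. It therefore gives a bijection $\Psi$ between the blocks of
alternating groups of weight $w$ with cores $\kappa$ and $\kappa'$.

\begin{theorem}[{\cite[Theorem 7.14]{BN}}]
The bijection $\Psi$ preserves defects and heights. If
$\tau(h(\kappa),\sigma_p)=\tau(h(\kappa'),\sigma_p)$, then it is
$\mathcal H$-equivariant.
\end{theorem}

\begin{proof}
By the hook formula, defects depend only on the $p$-quotient. Now let $\lambda$
be self-conjugate, with core $\kappa$, and let $\mu$ have empty core and the
same quotient. The set $S=\{2(\lambda_k-k)+1\mid k\geq1\}$ contains exactly one
of $x$ and $-x$ for each odd $x$, and its positive elements are the parts of
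$h(\lambda)$. The runners of the abacus are the classes of odd integers modulo
$p$. The charge of runner $j$ is the number of its positive elements in $S$
minus the number of its negative elements outside $S$, which is
$c_j(h(\lambda))$.

The core is obtained by sliding the elements of $S$ down their runners, which
preserves the charges. The partition $\mu$ is obtained by translating each
runner to charge zero. Runner $0$ already has charge zero, so it is unchanged
in $\mu$ and carries no positive element in $\kappa$. As
$|\lambda|=|\kappa|+|\mu|$, we get $h(\lambda)\sim h(\kappa)\cup h(\mu)$. By
(\ref{eq:sim}) and (\ref{eq:union}),
\[
\tau(h(\lambda),f)=\tau(h(\kappa),f)\,\tau(h(\mu),f)\qquad(f\in\mathcal H).
\]
The same holds with $\kappa'$ in place of $\kappa$. Since $D(h(\kappa))$ and
$D(h(\kappa'))$ are prime to $p$, Lemma~\ref{lem:frob} extends the hypothesis
from $\sigma_p$ to all of $\mathcal H$, and the result follows.
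\end{proof}

\end{document}
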